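\documentclass[prx,aps,amssymb,twocolumn,noshowpacs]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Heralded quantum gates free of motional error with optically trapped polar molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optically trapped polar molecules can be entangled by their dipole-dipole interaction~(DDI), but their quantized motion~(QM) modulates the DDI and becomes entangled with the qubits. Existing protocols reduce this error without removing it, and a trap-dipole resonance has been identified as a regime to avoid. Here, we show that heralding removes the error exactly. With two extra hyperfine levels per molecule and four exchange pulses synchronized with the trap period, a successful run factorizes into the desired iSWAP or controlled-phase gate and an operator on the motion alone. This holds for any motional state, for three-dimensional motion with the unexpanded DDI, at finite Rabi frequency, and on the trap-dipole resonance. In a recently studied model of NaCs molecules, where infidelities near $5\times10^{-4}$ were reported, we bound the error of the repeated gate by $3.2\times10^{-7}$ at the experimental trap frequency, with all failures counted. A version without measurement has an error below $4.5\times10^{-6}$ in the same setting, and with fast pulses it cancels the motional error to any chosen order.
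\end{abstract}
\maketitle

\section{Introduction}
Polar molecules combine many long-lived internal levels with an electric dipole-dipole interaction~(DDI) that can drive two-qubit gates~\cite{DeMille,Ni}, and pairs of molecules have been entangled in optical tweezers~\cite{Bao,Holland,Picard,Ruttley}. The DDI depends on the molecular positions. The quantized motion~(QM) in the traps therefore acquires information about the qubits during a gate, even when it starts in its ground state.

Lu and Shi~\cite{LS1} recently described this QM-DDI coupling by an asymmetric quantum Rabi model. They found a trap-dipole resonance, which degrades a blockade gate when the DDI strength $J_0$ is near one or two trap quanta. They also proposed iSWAP and controlled-phase gates with simulated infidelities of $6\times10^{-4}$ and $5\times10^{-4}$, for two thermal quanta and a ratio $\ell/L=0.05$ of oscillator length to trap separation. An echoed blockade gate by the same authors reaches $5\times10^{-5}$ at $\ell/L=0.04$ and $1.7\times10^{-3}$ at $\ell/L=0.1$~\cite{LS2}. Other approaches use shaped or optimized pulses~\cite{Hughes,Bergonzoni}, an ancilla molecule~\cite{LS3}, or the geometry of the traps~\cite{You,Yu}, and a motional echo has been proposed for Rydberg atoms~\cite{Magro}. To our knowledge, each of these leaves an undetected error that depends on the motional state.

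In this work, we obtain three results. (1) A heralded sequence realizes the iSWAP gate, or a controlled-phase gate with any phase, with a fidelity of exactly one whenever the free motion is periodic. The motional state, the form and size of the DDI, and the trap-dipole resonance affect only the success probability. For a general trap we give the remaining error in closed form. (2) The main type of failure leaves the qubits untouched, so that the gate can be tried again. We bound the total error of this procedure at finite Rabi frequency. For the parameters of the iSWAP simulation in Ref.~\cite{LS1} the bound is twenty times below the error reported there, and at the experimental trap frequency it is $3.2\times10^{-7}$. (3) A composite version needs no measurement, and with fast pulses it suppresses the error to any order in $\ell/L$. All our numbers are evaluated from analytic bounds.

Several ingredients come from earlier work. Campbell proposed to certify ion gates by moving the qubits to auxiliary levels and checking the transfer~\cite{Campbell}. In optical schemes, qubits have been kept in sublevels while another index of the same atoms heralds entanglement~\cite{SM03}, success probabilities have been equalized among the inputs~\cite{Borregaard}, an unknown amplitude has been factored out by using two rounds~\cite{BK}, and gates have been repeated until success~\cite{Lim}. Rydberg pulses have been optimized to turn low-order control errors into detectable ones~\cite{Jandura,Jia}. Timing a gate to a motional period is familiar from ions~\cite{SM00}, and composite sequences can correct a static error in a coupling~\cite{Jones}. The new step here is a sequence in which every input acquires the same \emph{operator} on the motion. That operator need not be known, unitary, or close to the identity.

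The article is organized as follows. Section~\ref{sec-exact} introduces the heralded gate, and Sec.~\ref{sec-res} treats the trap-dipole resonance. Section~\ref{sec-rus} bounds the error with failures included, and Sec.~\ref{sec-comp} presents the gate without measurement. Discussions and conclusions follow in Secs.~\ref{sec-disc} and~\ref{sec-concl}.

\section{Heralded gates with polar molecules}\label{sec-exact}
In this section, we specify the model, describe the effect of one microwave pulse, and combine four such pulses into a gate.

\subsection{QM-DDI coupling}
We start from the model of Ref.~\cite{LS1}. Two molecules, c and t, sit in traps separated by $L$ along $z$. Each has two ground levels $\ket{\uparrow},\ket{\downarrow}$ and a rotationally excited level $\ket{e}$, and
\begin{eqnarray}
\hat H&=&\hat H_{\rm trap}+\frac{\hbar\Omega(t)}{2}\sum_{\alpha={\rm c,t}}\big(\ket{e}\bra{\downarrow}+\text{H.c.}\big)_\alpha\nonumber\\
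&&+\hat J\big(\ket{\uparrow e}\bra{e\uparrow}+\text{H.c.}\big).\label{H}
\end{eqnarray}
The trap is static and is the same for all internal levels. The operator $\hat J$ can be any bounded real function of the positions, for example the full dipolar law cut off at short range. It can also be the second-order expansion of Ref.~\cite{LS1},
\begin{equation}
\hat J=-J_0+g\hat X_z+\sum_{\xi=x,y,z}\zeta_\xi\hat X_\xi^2 .\label{Jquad}
\end{equation}
Here $\hat X_\xi=\hat a_\xi+\hat a_\xi^\dag$ describes the relative motion, with frequency $\omega_\xi$ and oscillator length $\ell_\xi$. The couplings are $g=-3J_0\ell_z/L$ and $(\zeta_x,\zeta_y,\zeta_z)=3J_0(\ell_x^2,\ell_y^2,-2\ell_z^2)/L^2$.

We add two ground hyperfine levels per molecule, which couple neither to this microwave field nor through the DDI. The four ground levels are written $\ket{j,f}$. The index $j\in\{0,1\}$ is the qubit, and we call $f\in\{\uparrow,\downarrow\}$ the flag. The levels in Eq.~(\ref{H}) are $\ket{\uparrow}\equiv\ket{1,\uparrow}$ and $\ket{\downarrow}\equiv\ket{1,\downarrow}$. We use two flag states of the pair,
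\begin{equation}
\ket{u}=\ket{\uparrow\downarrow},\qquad \ket{v}=\ket{\downarrow\uparrow}.
\end{equation}
Our subject is the error from the QM-DDI coupling. We therefore take single-molecule operations on the ground levels, and measurements of the flag and of $\ket{e}$, to be ideal and to leave the motion undisturbed.

Let $\mathcal G$ be the target gate. Let $K_\alpha$ be the Kraus operators on the two qubits after we project on the intended output levels and trace out the motion. The average fidelity~\cite{Pedersen} is
\begin{equation}
\mathcal F=\frac1{20}\sum_\alpha\left[\Tr K_\alpha^\dag K_\alpha+|\Tr\mathcal G^\dag K_\alpha|^2\right].\label{F}
\end{equation}
It counts every failure as an error. The success probability is $p=\frac14\sum_\alpha\Tr K_\alpha^\dag K_\alpha$, and the heralded fidelity is $\mathcal F_{\rm h}=\mathcal F/p$. By the Cauchy-Schwarz inequality, $\mathcal F$ is at least the entanglement fidelity $\mathcal F_{\rm e}=\frac1{16}\sum_\alpha|\Tr\mathcal G^\dag K_\alpha|^2$.

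\subsection{The exchange block}\label{sec-block}
A block consists of a real pulse $\Omega(t)$ of total area $2\pi$, a sign change of $\ket{\downarrow}$ in both molecules, and a check that neither molecule is in $\ket{e}$. We call a failed check an erasure. We work in the interaction picture of $\hat H_{\rm trap}$.

Without DDI, the pulse and the sign change together are the identity on the ground levels. The block is thus the identity if either qubit is $0$, and also on $\ket{\uparrow\uparrow}$ and $\ket{\downarrow\downarrow}$. The two remaining states are $\ket{\mathbb B_\pm}=\ket{11}(\ket{u}\pm\ket{v})/\sqrt2$. Each couples only to the corresponding state $\ket{\pm}=(\ket{\uparrow e}\pm\ket{e\uparrow})/\sqrt2$, through
\begin{equation}
\hat H_\pm=\hat H_{\rm trap}\pm\hat J\ket{\pm}\bra{\pm}+\frac{\hbar\Omega}{2}\big(\ket{\pm}\bra{\mathbb B_\pm}+\text{H.c.}\big).\label{Hpm}
\end{equation}
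If the check is passed, $\ket{\mathbb B_\pm}$ is therefore multiplied by some motional operator $\hat W_\pm$. For flags in the span of $\ket{u}$ and $\ket{v}$, the block is
\begin{equation}
\hat E=1-\ket{11}\bra{11}+\ket{11}\bra{11}\otimes(\hat A+\hat B\sigma_1),\label{E}
\end{equation}
where $\sigma_1=\ket{u}\bra{v}+\ket{v}\bra{u}$ and
\begin{equation}
\hat A=\tfrac12(\hat W_++\hat W_-),\qquad \hat B=\tfrac12(\hat W_+-\hat W_-).\label{AB}
\end{equation}
No approximation to Eq.~(\ref{H}) has been made.

Two pulses serve as examples. The \emph{fast} block is the $\pi$-wait-$\pi$ sequence~\cite{Ni,Picard} in the limit of instantaneous $\pi$ pulses. For a wait $t_{\rm w}$ it gives
\begin{equation}
\hat W_\pm=e^{i\hat H_{\rm trap}t_{\rm w}/\hbar}\,e^{-i(\hat H_{\rm trap}\pm\hat J)t_{\rm w}/\hbar}.\label{Wfast}
\end{equation}
These operators are unitary, so there is no erasure.

The \emph{smooth} block uses the hyperbolic secant pulse~\cite{RZ,Economou},
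\begin{equation}
\Omega(t)=2\gamma\sech x,\qquad x=\gamma t.\label{sech}
\end{equation}
Suppose that $\pm\hat J$ in Eq.~(\ref{Hpm}) is a number $\hbar\gamma d$. The amplitudes of $\ket{\mathbb B_\pm}$ and $\ket{\pm}$ then obey $i\partial_x\psi_1=\psi_2\sech x$ and $i\partial_x\psi_2=\psi_1\sech x+d\,\psi_2$. The solution that starts in $\ket{\mathbb B_\pm}$ is
\begin{equation}
\psi_1=\frac{d+i\tanh x}{d-i},\qquad\psi_2=-\frac{\sech x}{d-i}.\label{psi}
\end{equation}
The population returns for every $d$, and after the sign change
\begin{equation}
W=e^{-2i\arctan d}.\label{Wsech}
\end{equation}
For a fixed $J$, the choice $\hbar\gamma=|J|$ gives $A=0$, a complete exchange with one pulse. The square pulse of area $1.732\pi$ in Ref.~\cite{LS1} cannot serve as a block, because under Eq.~(\ref{H}) it returns $\ket{\downarrow\downarrow}$ only with amplitude $\cos^2(0.866\pi)\approx0.83$.

\subsection{A gate with unit heralded fidelity}\label{sec-gate}
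Label the four two-qubit basis states by $k=0,\dots,3$, with bits $k_{\rm c}$ and $k_{\rm t}$. Consider any gate
\begin{equation}
\mathcal G\ket{k}=e^{i\varphi_k}\ket{k'},\label{G}
\end{equation}
where $k\mapsto k'$ is a permutation. This class contains iSWAP, CNOT, and all controlled-phase gates.

For each $k$, define a product $R_k$ of two single-molecule operations. With $\sigma_x$ the bit flip of the index $j$, it applies
\begin{equation}
\begin{array}{c|cc}
 & \text{flag }\uparrow & \text{flag }\downarrow\\ \hline
\text{molecule c}~ & ~\sigma_x^{1-k_{\rm c}} & ~e^{-i\varphi_k}\sigma_x^{1-k'_{\rm c}}\\
\text{molecule t}~ & ~\sigma_x^{1-k'_{\rm t}} & ~\sigma_x^{1-k_{\rm t}}
\end{array}
\end{equation}
It follows that
\begin{equation}
R_k\ket{k}\ket{u}=\ket{11}\ket{u},\qquad R_k\,\mathcal G\ket{k}\ket{v}=\ket{11}\ket{v}.\label{Rk}
\end{equation}
An attempt at the gate has three steps.
\begin{enumerate}
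\item Start with the flags in $\ket{u}$.
\item For $k=0,1,2,3$, perform round $k$: apply $R_k$, then a block starting at time $k\tau$, then $R_k^\dag$.
\item Measure the two flags without resolving $j$.
\end{enumerate}

To find the result, let $\hat U_0=e^{-i\hat H_{\rm trap}\tau/\hbar}$. The block in round $k$ is Eq.~(\ref{E}) with $\hat A_k=\hat U_0^{-k}\hat A\hat U_0^k$ and $\hat B_k=\hat U_0^{-k}\hat B\hat U_0^k$. Let $\Pi_k$ be the plane spanned by $\ket{k}\ket{u}$ and $\mathcal G\ket{k}\ket{v}$. By Eqs.~(\ref{E}) and~(\ref{Rk}), round $k$ maps
\begin{equation}
\ket{k}\ket{u}\mapsto\ket{k}\ket{u}\,\hat A_k+\mathcal G\ket{k}\ket{v}\,\hat B_k .
\end{equation}
For $l\neq k$, $R_k$ sends both basis states of $\Pi_l$ to states in which at least one qubit is $0$. Round $k$ is therefore the identity on $\Pi_l$. Each input thus feels the DDI in exactly one round, and the outcomes $v$ and $u$ have the Kraus operators
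\begin{equation}
\hat K_v=\mathcal G\sum_k\ket{k}\bra{k}\otimes\hat B_k,\quad
\hat K_u=\sum_k\ket{k}\bra{k}\otimes\hat A_k .\label{Kgen}
\end{equation}

Now take harmonic traps with a common period, and choose
\begin{equation}
\omega_\xi\tau\in2\pi\mathbb Z\label{sync}
\end{equation}
for every mode on which $\hat J$ depends. Then $\hat U_0$ commutes with Eq.~(\ref{H}), so that $\hat A_k=\hat A$ and $\hat B_k=\hat B$. If $\hat J$ is even in a coordinate, as it is in $x$ and $y$, a multiple of $\pi$ suffices for that mode, since half a period only reflects the coordinate. Equation~(\ref{Kgen}) becomes
\begin{equation}
\hat K_v=\mathcal G\otimes\hat B,\qquad\hat K_u=1\otimes\hat A .\label{main}
\end{equation}

This is our main result. \emph{Under Eq.~(\ref{sync}), the outcome $v$ applies exactly $\mathcal G$ to the qubits, and the outcome $u$ applies exactly the identity.} For every motional state $\hat\rho$, every $\hat J$, and every pulse of area $2\pi$ for which success is possible,
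\begin{equation}
\mathcal F_{\rm h}=1,\qquad p=\Tr(\hat B^\dag\hat B\hat\rho).\label{unit}
\end{equation}
The success probability does not depend on the qubit state. After the outcome $u$ the attempt can be repeated, and after $v$ two flag flips prepare the pair for the next gate. Since $\hat J$ is arbitrary, Eq.~(\ref{main}) with full periods also covers unknown static displacements of the tweezers, which limited the coherence in Ref.~\cite{Yu}.

\subsection{Traps without a common period}
Real tweezers are anharmonic, and their frequencies need not be commensurate. Consider any $\hat H_{\rm trap}$ with eigenstates $\ket{n}$ and energies $E_n$, any $\tau$, and a stationary state $\hat\rho=\sum_n\rho_n\ket{n}\bra{n}$. We have $\bra{m}\hat B_k\ket{n}=e^{ik\theta_{mn}}B_{mn}$ with $\theta_{mn}=(E_m-E_n)\tau/\hbar$. Hence $p=\sum_{mn}\rho_n|B_{mn}|^2$ for every input. Inserting Eq.~(\ref{Kgen}) into Eq.~(\ref{F}), and using $|\frac14\sum_ke^{ik\theta}|=|\cos(\theta/2)\cos\theta|$, gives
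\begin{equation}
1-\mathcal F_{\rm h}=\frac{4}{5p}\sum_{mn}\rho_n|B_{mn}|^2\Big[1-\cos^2\frac{\theta_{mn}}2\cos^2\theta_{mn}\Big].\label{general}
\end{equation}
The terms with $m=n$ vanish. The thermal spread of the exchange rate therefore causes no heralded error in any trap. Only real transitions between motional levels contribute, and each is weighted by a factor that is quadratic in a small violation of Eq.~(\ref{sync}).

\section{Trap-dipole resonance}\label{sec-res}
Equation~(\ref{main}) places no condition on $J_0/(\hbar\omega_\xi)$, so the heralded fidelity has no dip at the resonances of Ref.~\cite{LS1}. It remains to show that the success probability does not collapse there.

Let $\hat\rho$ be stationary, and let $\bar J$ and $\Delta J$ be the mean and standard deviation of $\hat J$ in it. Purify $\hat\rho$, start in $\ket{11}\ket{u}$, and compare the true pulse with the one in which $\hat J$ is replaced by $\bar J$. The latter ends in $\ket{v}$ if we choose $t_{\rm w}=\pi\hbar/(2|\bar J|)$ or $\hbar\gamma=|\bar J|$. Acting on this comparison state, the difference of the two Hamiltonians gives a vector of norm $\Delta J\sqrt{P_e(t)}$, where $P_e$ is the population of $\ket{\pm}$. By Duhamel's formula, the final states differ in norm by at most $\Delta J\int\sqrt{P_e}\,dt/\hbar$. In the fast block $P_e=1$ during the wait, and in the smooth block $P_e=\frac12\sech^2x$ by Eq.~(\ref{psi}). Therefore
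\begin{equation}
1-p\le C\left(\frac{\Delta J}{\bar J}\right)^2,\quad
C=\begin{cases}\pi^2/4&\text{(fast)},\\ \pi^2/2&\text{(smooth)}.\end{cases}\label{pbound}
\end{equation}
This bound does not involve the ratio $J_0/(\hbar\omega_\xi)$.

The resonance was illustrated in Ref.~\cite{LS1} with the $z$ mode, $\ell_z/L=0.045$, and two thermal quanta. There $\bar J=-J_0+5\zeta_z$ and $(\Delta J)^2=5g^2+50\zeta_z^2$, so that $(\Delta J/\bar J)^2<0.088$. For every $\omega_z$, the synchronized gate thus has $\mathcal F_{\rm h}=1$, with $p>0.78$ for fast blocks and $p>0.56$ for smooth ones. For the axial mode with $\ell_x/L=0.05$ and two thermal quanta, smooth blocks give $p>0.985$ for every $\omega_x$.

\section{Gate error with failures included}\label{sec-rus}
Equation~(\ref{pbound}) does not separate the harmless outcome $u$ from erasure. We now do so for the smooth block in the model used for the gates of Ref.~\cite{LS1}, where only the axial mode is kept in Eq.~(\ref{Jquad}). We drop the index $x$ of this mode and take
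\begin{equation}
J_0=h\times0.37~\text{kHz},\quad\frac{\ell}{L}=0.05,\quad\rho_n=\frac13\Big(\frac23\Big)^n,\label{params}
\end{equation}
which corresponds to two thermal quanta. Then $\zeta=0.0075J_0$ and $\hbar\gamma=|\bar J|=0.9625J_0$, and the peak Rabi frequency is $2\pi\times0.71$~kHz. We cut the pulse at $|\gamma t|=12$ and rescale it to area $2\pi$. Two trap frequencies are considered. Case I has $\omega=2\pi\times1.282$~kHz, as in the iSWAP simulation of Ref.~\cite{LS1}. Case II has $\omega=2\pi\times4.95$~kHz, as in the NaCs experiment~\cite{Picard}.

\subsection{Influence of QM-DDI coupling on the smooth block}
Fix a sign $s=\pm$ in Eq.~(\ref{Hpm}). The motion in the state $\ket{s}$ is diagonalized by squeezing~\cite{LS1},
\begin{eqnarray}
\hat H_{\rm trap}+s\zeta\hat X^2&=&\hbar\omega_s\,e^{\hat Q}(\hat a^\dag\hat a+\tfrac12)e^{-\hat Q},\nonumber\\
\hat Q&=&\tfrac12r_s(\hat a^2-\hat a^{\dag2}),
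\end{eqnarray}
with $\omega_s=\omega\sqrt{1+4s\zeta/(\hbar\omega)}$ and $r_s=\frac12\ln(\omega_s/\omega)$. We apply this change of basis to the $\ket{s}$ component only. In units of $\hbar\gamma$, the Hamiltonian becomes $\hat H_{\rm ref}+\hat Y$. The reference part $\hat H_{\rm ref}$ conserves the number $n$ of quanta, and it is solved by Eq.~(\ref{psi}) with
\begin{equation}
d=d_n^s=\frac{-sJ_0+\hbar(\omega_s-\omega)(n+\frac12)}{\hbar\gamma}.\label{dn}
\end{equation}
The remainder is
\begin{equation}
\hat Y=\sech x\,\big[(e^{\hat Q}-1)\ket{\mathbb B_s}\bra{s}+\text{H.c.}\big],
\end{equation}
and its linear part is $\hat Y_1=\sech x\,\hat Q(\ket{\mathbb B_s}\bra{s}-\ket{s}\bra{\mathbb B_s})$.

Let $\phi_0$ be the reference solution starting from $\ket{\mathbb B_s}\ket{n}$. Let $\phi_1$ solve $i\partial_x\phi_1=\hat H_{\rm ref}\phi_1+\hat Y_1\phi_0$ with $\phi_1(-\infty)=0$, so that it contains only $n\pm2$ quanta. By Duhamel's formula, the exact state differs from $\phi_0+\phi_1$ by at most
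\begin{equation}
\int\big[\|(\hat Y-\hat Y_1)\phi_0\|+\|\hat Y\phi_1\|\big]dx.\label{rem}
\end{equation}
Since $\hat Q$ is anti-Hermitian, $\|(e^{\pm\hat Q}-1)\phi\|\le\|\hat Q\phi\|$ and $\|(e^{\pm\hat Q}-1\mp\hat Q)\phi\|\le\frac12\|\hat Q^2\phi\|$. If $\phi$ has at most $m$ quanta, then $\|\hat Q\phi\|\le r(m+1)\|\phi\|$ with $r=\max_s|r_s|$. In particular, $\|\phi_1(x)\|\le r(n+1)\int_{-\infty}^x\sech x'dx'$. As $\int\sech x\,dx=\pi$, Eq.~(\ref{rem}) is at most
\begin{equation}
\tfrac12(\pi+\pi^2)\,r^2(n+1)(n+3).\label{second}
\end{equation}

The first-order term can be found exactly. For $m=n\pm2$, put $\nu=(m-n)\omega/\gamma$, $d=d_n^s$, and $\tilde d=d_m^s$. Let $\tilde\psi$ be Eq.~(\ref{psi}) with $\tilde d$ in place of $d$. An orthonormal pair of reference solutions with $m$ quanta is $(\tilde\psi_1,\tilde\psi_2)$ and $e^{-i\tilde dx}(-\tilde\psi_2^*,\tilde\psi_1^*)$. The final amplitudes of $\phi_1$ on them are $-iQ_{mn}I_1$ and $iQ_{mn}I_2$, where
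\begin{eqnarray}
I_1&=&\int e^{i\nu x}\sech x\,(\tilde\psi_1^*\psi_2-\tilde\psi_2^*\psi_1)\,dx\nonumber\\
&=&-\frac{\pi\nu(\nu+\tilde d-d)}{(\tilde d+i)(d-i)\sinh(\pi\nu/2)},\nonumber\\
I_2&=&\int e^{i(\nu+\tilde d)x}\sech x\,(\tilde\psi_1\psi_1+\tilde\psi_2\psi_2)\,dx\nonumber\\
&=&\frac{\pi\nu(\nu+\tilde d-d)}{(\tilde d-i)(d-i)\cosh[\pi(\nu+\tilde d)/2]}.\label{I}
\end{eqnarray}
These follow by partial integration from the Fourier transforms $\pi\sech(\pi\nu/2)$ of $\sech x$ and $\pi\nu/\sinh(\pi\nu/2)$ of $\sech^2x$. The factor $1/\cosh$ in $I_2$ peaks at $\nu+\tilde d=0$, which is the two-quantum trap-dipole resonance, and it falls exponentially away from it.

In both cases, $|\tilde d|\le1.04$ and $|\tilde d-d|\le0.04$ for $n\le100$. With $\nu_0=2\omega/\gamma$, we then have $|I_1|+|I_2|\le\Lambda$, where
\begin{equation}
\Lambda=\pi\nu_0(\nu_0+0.04)\left[\frac1{\sinh\frac{\pi\nu_0}2}+\frac1{\cosh\frac{\pi(\nu_0-1.04)}2}\right].
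\end{equation}
Thus $\|\phi_1(\infty)\|\le r\Lambda(n+1)$. Cutting the pulse removes an area of at most $8e^{-12}$, and rescaling adds the same area. Together they change the state by at most $\frac12\int|\delta\Omega|dt\le8e^{-12}$.

Define the reference block as the unitary that multiplies $\ket{\mathbb B_s}\ket{n}$ by $e^{-2i\arctan d_n^s}$. The two sectors $s=\pm$ do not mix. Hence, on any normalized state with $n\le100$ quanta and no population in $\ket{e}$, the true block before its check differs from the reference block by at most
\begin{equation}
\epsilon_n=\frac{\pi+\pi^2}2r^2(n+1)(n+3)+r\Lambda(n+1)+8e^{-12}.\label{epsn}
\end{equation}
For $n>100$, which has probability $(2/3)^{101}<2\times10^{-18}$, we use the trivial bound $\epsilon_n=2$.

The first six moments of $n$ are $2$, $10$, $74$, $730$, $9002$, and $133210$. They give $\langle(n+1)^2\rangle=15$ and $\langle(n+1)^2(n+3)^2\rangle=1599$. By Minkowski's inequality,
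\begin{equation}
\epsilon\equiv\langle\epsilon_n^2\rangle^{1/2}\le261r^2+3.88\,r\Lambda+5\times10^{-5}.
\end{equation}
In case I, $r<2.175\times10^{-3}$, $\nu_0=7.20$, and $\Lambda<0.025$. In case II, $r<5.62\times10^{-4}$, $\nu_0=27.8$, and $\Lambda<10^{-13}$. Therefore
\begin{equation}
\epsilon<1.5\times10^{-3}~\text{(I)},\qquad\epsilon<1.4\times10^{-4}~\text{(II)}.\label{eps}
\end{equation}
The reference block neither leaks nor changes $n$. The erasure probability of the first attempt is thus at most $\epsilon^2$. Also, Eq.~(\ref{general}) gives $1-\mathcal F_{\rm h}\le4\epsilon^2/(5p)$ without any synchronization. Both are below $2\times10^{-8}$ in case II.

\subsection{Repeating the gate}
By Eqs.~(\ref{AB}) and~(\ref{Wsech}), the reference block leaves the flags unchanged with an amplitude of modulus
\begin{equation}
a_n=|\cos(\arctan d_n^+-\arctan d_n^-)|.
\end{equation}
Put $D_n=1-2\zeta(n-2)/|\bar J|$. In both cases $\omega_s-\omega$ equals $2s\zeta/\hbar$ to within $0.22\%$, so $|d_n^s+sD_n|\le3.5\times10^{-5}(n+\frac12)$. Cosine and arctangent have slopes of at most one, so
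\begin{eqnarray}
a_n&\le&\frac{|1-D_n^2|}{1+D_n^2}+7\times10^{-5}(n+\tfrac12)\nonumber\\
&\le&0.0189\,|n-2|+7\times10^{-5}(n+\tfrac12),\label{an}
\end{eqnarray}
where we used $|1+D|/(1+D^2)<1.21$. The first line gives $a_n<0.72$ for $n\le40$. The second shows that a further attempt is needed with probability at most $(\langle a_n^2\rangle^{1/2}+\epsilon)^2<0.25\%$.

Now allow up to $M$ synchronized attempts, and count an erasure or $M$ outcomes $u$ as a complete loss. By Eq.~(\ref{main}),
\begin{equation}
\mathcal F=\sum_{j=0}^{M-1}\sum_n\rho_n\|\hat B\hat A^j\ket{n}\|^2 .
\end{equation}
This is the probability that one block, repeated after each outcome $u$, eventually gives $v$. Represent that process by isometries which record the outcomes, and replace the true blocks by reference blocks one at a time, starting from the first. After $j$ reference blocks, the part of the state still being processed has $n$ quanta and norm $a_n^j$. The next replacement therefore changes the final state by at most $a_n^j\epsilon_n$. It follows that the unsuccessful part of the true final state has norm at most $a_n^M+\epsilon_n/(1-a_n)$. Taking $M=40$, and counting all $n>40$ as lost, we find
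\begin{eqnarray}
1-\mathcal F&\le&\Big(0.72^{40}+\frac{\epsilon}{0.28}\Big)^2+\Big(\frac23\Big)^{41}\nonumber\\
&<&2.9\times10^{-5}~\text{(I)},\quad3.2\times10^{-7}~\text{(II)}.\label{rus}
\end{eqnarray}
These bounds involve no postselection.

\section{Gates without measurement}\label{sec-comp}
In Eq.~(\ref{main}) the phase of $\hat B$ is irrelevant. A robust gate thus requires only a robust transfer of population from $\ket{u}$ to $\ket{v}$. Once that transfer is nearly complete, the measurement can be omitted.

\subsection{A composite round}
Let $N$ be odd and $q=e^{2\pi i/N}$, and let $Z_j$ multiply the level $\ket{1,\downarrow}$ of molecule c by $q^j$. In each round, replace the single block by
\begin{equation}
\hat E^{(N)}=\hat EZ_{N-1}\hat E\cdots Z_2\hat EZ_1\hat E,\label{EN}
\end{equation}
with all blocks spaced by a time $\tau$ that obeys Eq.~(\ref{sync}). Since $q^{N(N-1)/2}=1$, this is still the identity unless both qubits are $1$. The argument of Sec.~\ref{sec-gate} therefore applies, with $\hat A$ and $\hat B$ replaced by the $u\to u$ and $u\to v$ elements of Eq.~(\ref{EN}). If $\hat A$ and $\hat B$ commute, the first of these is
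\begin{equation}
\hat A^{(N)}=\hat A^N .\label{AN}
\end{equation}
For numbers, this is the known profile of broadband composite pulses~\cite{TV,KV}. We need it for operators, and prove it by a cyclic-shift argument like that used for electric quantum walks~\cite{Cedzich}.

Write $y=0,1$ for $u,v$. The diagonal element of Eq.~(\ref{EN}) for the flag state $y_0$ is
\begin{equation}
\sum_{y_1,\dots,y_{N-1}}\hat A^{N-w}\hat B^w\,q^{\sum_jjy_j},
\end{equation}
where $w$ counts unequal neighbors in the cyclic string $(y_0,\dots,y_{N-1})$. The map $y_j\mapsto1-y_{-j}$, with indices modulo $N$, preserves $w$ and the phase and flips $y_0$. The two diagonal elements are therefore equal. To find their sum, group the strings by $h=\sum_jy_j$. A cyclic shift permutes each group, preserves $w$, and multiplies the phase by $q^h$. The sum over a group thus vanishes unless $h=0$ or $N$. Each of these two groups contributes $\hat A^N$, which proves Eq.~(\ref{AN}).

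\subsection{Suppression to any order with fast pulses}
The operators in Eq.~(\ref{AB}) do not commute in general, because $\hat W_+$ and $\hat W_-$ do not. We avoid this by never populating $\ket{\mathbb B_-}$. Let $\ket{b_\pm}=(\ket{\uparrow}\pm\ket{\downarrow})/\sqrt2$. Before each block, rotate $(\uparrow,\downarrow)$ to $(b_+,b_-)$ in molecule c and to $(b_-,b_+)$ in molecule t, and undo the rotations afterwards. The states $\ket{11}\ket{u}$ and $\ket{11}\ket{v}$ then enter the block as
\begin{equation}
\ket{b_\pm b_\pm}=\tfrac12(\ket{\uparrow\uparrow}+\ket{\downarrow\downarrow})\pm\tfrac1{\sqrt2}\ket{\mathbb B_+}.
\end{equation}
Equation~(\ref{E}) now holds with the commuting operators $\hat A=\frac12(1+\hat W_+)$ and $\hat B=\frac12(1-\hat W_+)$.

Fast blocks need no check, and we can write $\hat W_+=-e^{-i\hat\Theta}$ with $\hat\Theta$ Hermitian. If the flags are not measured, and the flag state $\ket{u}$ is counted as leakage, Eqs.~(\ref{main}) and~(\ref{AN}) give
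\begin{equation}
1-\mathcal F=\Tr\big[\hat\rho\,\sin^{2N}(\hat\Theta/2)\big].\label{exactN}
\end{equation}
This is exact for every $\hat J$, $\hat\rho$, and $t_{\rm w}\le\tau$. As $N$ grows, the error decreases to the weight of $\hat\rho$ in the eigenspace $\hat W_+=1$. It thus tends to zero at any temperature, provided that $1$ is not an eigenvalue of $\hat W_+$.

To find the order of suppression, take the three-dimensional model of Eq.~(\ref{Jquad}) with $t_{\rm w}=\pi\hbar/J_0$. Let $\lambda=\max_\xi\ell_\xi/L$ tend to zero at fixed $J_0$, $\omega_\xi$, and thermal occupations. By Eq.~(\ref{Wfast}), $-\hat W_+$ is the time-ordered exponential generated by $g\hat X_z(t)+\sum_\xi\zeta_\xi\hat X_\xi^2(t)$. Polynomials of degree at most two in $\hat a_\xi$ and $\hat a_\xi^\dag$ form a finite-dimensional Lie algebra, in which the Magnus series converges for small $\lambda$. We can therefore choose $\hat\Theta$ to be such a polynomial,
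\begin{equation}
\hat\Theta=\frac g\hbar\int_0^{t_{\rm w}}\hat X_z(t)\,dt+O(\lambda^2),
\end{equation}
where the estimate refers to its coefficients. The integral vanishes if $\omega_zt_{\rm w}\in2\pi\mathbb Z$. A thermal state has finite moments, and Eq.~(\ref{exactN}) is at most $4^{-N}\langle\hat\Theta^{2N}\rangle$. Hence
\begin{equation}
1-\mathcal F=O(\lambda^{2N})\label{order}
\end{equation}
for every $J_0/(\hbar\omega_\xi)$, including the resonant values. This improves to $O(\lambda^{4N})$ if $\omega_zt_{\rm w}\in2\pi\mathbb Z$, or if only the axial motion is relevant.

\subsection{Finite Rabi frequency}
We return to the smooth blocks and parameters of Sec.~\ref{sec-rus}, without the rotations to $\ket{b_\pm}$. We omit all checks and measurements, so the whole sequence is unitary. The reference blocks are diagonal in $n$, and Eq.~(\ref{AN}) applies to them for any spacing $\tau$. The reference sequence therefore realizes $\mathcal G$ apart from a component of norm $a_n^N$.

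Replace the true blocks by reference blocks one at a time, as before. For a basis input $\ket{k}\ket{u}\ket{n}$, only the $N$ blocks of round $k$ contribute, so the true and reference outputs differ by at most $N\epsilon_n$. The same bound holds for an input maximally entangled with an external system, whose states keep the four contributions orthogonal. For this input, $1-\mathcal F_{\rm e}$ is the mean squared norm of the part of the output orthogonal to the target state. The triangle inequality gives
\begin{equation}
1-\mathcal F\le1-\mathcal F_{\rm e}\le\big(\langle a_n^{2N}\rangle^{1/2}+N\epsilon\big)^2 .
\end{equation}
Take $N=3$. The moments listed above give $\langle(n-2)^6\rangle=59226<6.25^6$ and $\langle(n+\frac12)^6\rangle^{1/6}<7.65$. Equation~(\ref{an}) then yields $\langle a_n^6\rangle^{1/2}<1.68\times10^{-3}$, and
\begin{equation}
1-\mathcal F<3.9\times10^{-5}~\text{(I)},\quad4.5\times10^{-6}~\text{(II)}.\label{unitary}
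\end{equation}

\section{Discussions}\label{sec-disc}
\subsection{Comparison with earlier gates}
Table~\ref{table} collects the results. Case I uses the same DDI, trap, and temperature as the iSWAP gate of Ref.~\cite{LS1}, and a similar Rabi frequency. Our bounds there are twenty and fifteen times below the reported error. The two CZ gates were simulated with softer traps. The values from Ref.~\cite{LS2} also include a quartic term in $\hat J$ and a $25\%$ spread of $J_0$. These rows are therefore not directly comparable with Eqs.~(\ref{rus}) and~(\ref{unitary}), which we proved for the quadratic axial model at a known $J_0$. The exact results in Eqs.~(\ref{unit}) and~(\ref{exactN}) do cover soft traps, higher orders of the DDI, and an uncertain $J_0$.

\begin{table}
\caption{Error from the QM-DDI coupling for axial motion with two thermal quanta, with $\ell/L=0.05$ unless stated. Earlier values are reported simulations, and ours are exact or upper bounds. Times are total pulse durations at $J_0=h\times0.37$~kHz, per attempt where applicable, and exclude single-molecule operations and measurements.\label{table}}
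\begin{ruledtabular}
\begin{tabular}{lccc}
Gate&$\hbar\omega/J_0$&Error&Time (ms)\\ \hline
iSWAP~\cite{LS1}&3.5&$6\times10^{-4}$&1.4\\
CZ~\cite{LS1}&0.025&$5\times10^{-4}$&$\approx60$\\
CZ~\cite{LS2}, $\ell/L=0.04$&0.25&$5\times10^{-5}$&23\\
CZ~\cite{LS2}, $\ell/L=0.07$&0.25&$4.3\times10^{-4}$&23\\ \hline
Heralded, $1-\mathcal F_{\rm h}$&any&$0$&43\\
Repeated (I)&3.5&$<2.9\times10^{-5}$&43\\
Repeated (II)&13.4&$<3.2\times10^{-7}$&43\\
Unitary (I)&3.5&$<3.9\times10^{-5}$&129\\
Unitary (II)&13.4&$<4.5\times10^{-6}$&129
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Why some failures must remain}
No finite protocol can be exact for a range of DDI strengths and also always succeed. Let $\hat J$ be $J_0$ times a fixed bounded function. Suppose that a finite sequence of single-molecule controls and measurements gives $\mathcal G$ with certainty for all $J_0$ in an interval. For each measurement record, the Dyson series shows that the unnormalized output is an entire function of $J_0$. Its component orthogonal to the target qubit state vanishes on the interval, and hence also at $J_0=0$. At $J_0=0$, however, a product state of the two molecules and their motion remains a product. So $\mathcal G$ cannot be entangling.

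\subsection{Experimental requirements}
The gain has a cost in levels, control, and time. Bialkali molecules have enough ground hyperfine levels, and NaCs has 32. The operations $R_k$ need single-site addressing, as do the robust gates of Refs.~\cite{LS2,Bergonzoni}.

The check on $\ket{e}$ can be replaced by removing that level from the trap, since the final measurement then reveals the loss. If only the failure levels are detected, and destructively, all failures become erasures and Eq.~(\ref{unit}) still holds. Mid-circuit erasure detection has been demonstrated with molecules~\cite{Erasure}. Repeating the gate requires a flag measurement that preserves the qubit for both outcomes. An interface to a neutral atom~\cite{Interface} is a possible route, but we know of no demonstration of such a measurement. The gates of Sec.~\ref{sec-comp} do not need it.

Our bounds do not include single-molecule decoherence, state-dependent trapping, off-resonant levels, or errors in single-molecule control and detection. With pulses lasting tens of milliseconds, we expect these to exceed the motional error in present experiments. Where large Rabi frequencies are available, fast blocks shorten the interaction time of an attempt to $h/|\bar J|$.

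\section{Conclusions}\label{sec-concl}
We have shown that the QM-DDI coupling need not limit the fidelity of gates between polar molecules. When each of the four inputs undergoes the same exchange of flag levels, at the same phase of the free motion, the motion factors out of the gate. The heralded iSWAP and controlled-phase gates are then exact for any motional state and Rabi frequency, including on the trap-dipole resonance.

The same structure gives accurate gates without postselection. In the axial model of NaCs at the experimental trap frequency, the motional error is below $3.2\times10^{-7}$ with repeated attempts and below $4.5\times10^{-6}$ with a unitary sequence. With fast pulses, the unitary sequence cancels it to any chosen order.

\end{document}
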